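\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkg}{\mathfrak{g}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Mbar}{\overline{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
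\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title{Companions of lisse sheaves on arithmetic schemes over algebraic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A de Rham $\ell$-adic lisse sheaf on an arithmetic scheme whose Frobenius polynomials have coefficients in a number field is expected to have $\ell'$-adic companions. We prove a weak form of this for every geometrically irreducible sheaf, of any rank and over any number field. Outside a set of primes of arbitrarily small density, the companions on the closed fibers are restrictions of finitely many lisse sheaves defined over algebraic, possibly infinite, extensions of the base field. No automorphy over number fields is used. We also show that an irreducible local system over $\overline{\Q}$ which is arithmetic modulo one good prime is arithmetic modulo a set of primes of positive density, and we prove a local-global principle for descent to a number field.
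\end{abstract}

\maketitle

\section{Introduction}

Two lisse sheaves on a scheme of finite type over $\Z$ are \emph{compatible}, or \emph{companions}, if they have the same Frobenius polynomial at each closed point. Deligne \cite{De80} predicted the existence of companions over finite fields. For smooth varieties this is a theorem of L.~Lafforgue \cite{Laf} and Drinfeld \cite{Dr}. In mixed characteristic the problem is open. The following formulation is Conjecture~1.2 of Shimizu's paper \cite{Shi}.

\begin{conj}\label{conj}
Let $E$ be a number field and $\lambda$ a prime of $E$ above $\ell$. Let $\calE$ be an irreducible lisse $E_\lambda$-sheaf on an irreducible regular scheme $X$, flat and of finite type over $\Z[\ell^{-1}]$. Suppose that
\begin{enumerate}
\item $\det(1-\Frob_xt,\calE_{\bar x})\in E[t]$ for all closed points $x$ of $X$, and
\item the stalk of $\calE$ at each closed point of $X\otimes\Q_\ell$ is de Rham.
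\end{enumerate}
If $\lambda'$ is a prime of $E$ above a rational prime $\ell'$, then $\calE|_{X[\ell'^{-1}]}$ has a companion with coefficients in $\overline{E}_{\lambda'}$.
\end{conj}

For sheaves that are not given as the cohomology of a family, the results known to us are of three kinds. The first uses potential automorphy. Shimizu \cite{Shi} deduces from \cite{BLGGT} the case of polarized sheaves over totally real and CM fields, under regularity, local and residual hypotheses. (See \cite{Tho} for recent progress on the residual hypotheses for two-dimensional Galois representations.) The second constructs abelian schemes, and applies to sheaves of rank two with infinite monodromy at a cusp \cite{ST,KYZ}. The third uses rigidity and special points, as in the work of Klevdal and Patrikis on Shimura varieties \cite{KP}. None of these methods applies to a general sheaf.

Our main theorem is a weak form of the conjecture for all geometrically irreducible sheaves. Throughout the paper $K$ is a number field, and $X$ is a smooth separated $\calO_K$-scheme of finite type with geometrically irreducible generic fiber. For an algebraic extension $L$ of $K$, a \emph{lisse sheaf over $L$} is a lisse sheaf on $X\otimes_{\calO_K}\calO_L[N^{-1}]$ for some $N\geq1$. A prime $w$ of $L$ above a prime $v$ of $K$ has \emph{degree one} if $k(w)=k(v)$. In that case the fiber $X_w$ equals $X_v$.

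\begin{thm}\label{thm:main}
Let $\calE$ be a lisse $E_\lambda$-sheaf on $X[\ell^{-1}]$ which satisfies \textup{(i)} and \textup{(ii)} of Conjecture~\ref{conj} and is absolutely irreducible on $X_{\Kbar}$. Let $\lambda'$ be a prime of $E$ above $\ell'$, and let $\varepsilon>0$. Then there exist
\begin{itemize}
\item finitely many algebraic extensions $L_1,\ldots,L_s$ of $K$,
\item a lisse $\overline{E}_{\lambda'}$-sheaf $\calE_i$ over $L_i$ for each $i$, and
\item a set $\Sigma$ of primes of $K$ of density greater than $1-\varepsilon$,
\end{itemize}
with the following property. For each $v\in\Sigma$ there are an index $i$ and a prime $w\mid v$ of $L_i$ of degree one such that $\calE_i|_{X_w}$ is compatible with $\calE|_{X_v}$.

Each $L_i$ is unramified outside finitely many primes of $K$, and the Galois group of its normal closure has an open pro-$\ell'$ subgroup.
\end{thm}

There is no condition on $K$, the rank, the Hodge--Tate weights, the residual representation, or the primes $\ell$ and $\ell'$. Here are two consequences. The second involves no extension of $K$.

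\begin{cor}\label{cor:main}
In the situation of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item There is a single lisse $\overline{E}_{\lambda'}$-sheaf over an algebraic extension of $K$ which restricts to a companion of $\calE|_{X_v}$ for a set of primes $v$ of positive upper density.
\item As $v$ runs through a suitable set of density greater than $1-\varepsilon$, the images of $\pi_1(X_{\overline{k(v)}})$ under the $\lambda'$-adic companions of $\calE|_{X_v}$ form finitely many conjugacy classes of compact subgroups.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj}, which predicts that one sheaf over $K$ serves for all $v$. We do not prove that the $L_i$ are finite over $K$. The content of the theorem is that companions constructed separately in different characteristics come from the same local systems in characteristic zero. The pigeonhole principle gives this modulo $\lambda'^n$, but with a number of local systems that grows with $n$.

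We turn to the method. The gluing theorems of \cite{Dr} and \cite{Shi} take as input sheaves on curves over finite fields together with Galois representations of number fields, and it is the second input that calls for automorphy. We prove a gluing theorem whose only input is sheaves on the closed fibers.

\begin{thm}\label{thm:gluing}
Let $M$ be a finite extension of $\Q_\ell$ and $\delta$ a lisse $M$-sheaf of rank one over $K$. Let $r\geq1$ and $\varepsilon>0$. Then there exist finitely many lisse $\Mbar$-sheaves $\calF_i$ over algebraic extensions $L_i$ of $K$, and a set $\Sigma$ of primes of density greater than $1-\varepsilon$, with the following property. For $v\in\Sigma$, every lisse $M$-sheaf on $X_v$ of rank $r$ and determinant $\delta|_{X_v}$ which is absolutely irreducible on $X_{\overline{k(v)}}$ is isomorphic over $\Mbar$ to $\calF_i|_{X_w}$, for some $i$ and some prime $w\mid v$ of $L_i$ of degree one.
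\end{thm}

Here infinite extensions cannot be avoided (Remark~\ref{rem:sharp}).

The geometric local systems of rank $r$ with traces in $M$ form a compact $\ell$-adic analytic set $Z$, on which $\Gal(\Kbar/K)$ acts. A sheaf on $X_v$ gives a fixed point of a Frobenius element, and purity shows that this fixed point is nondegenerate. The main observation is that when a group element is perturbed, a nondegenerate fixed point moves \emph{inside its own orbit}. Hence primes with nearby Frobenius elements carry the same local systems, up to Galois conjugation. To pass from this local statement to densities, we use Sard's theorem to show that almost every element of the Galois group has only nondegenerate fixed points.

The same ideas describe the reductions of a single local system. Let $\rho\colon\pi_1(X_{\Kbar})\to\GL_r(M)$ be continuous and absolutely irreducible. In Section~\ref{sec:gluing} we fix a cofinite set of \emph{good} primes, depending only on $X$, $r$ and $M$. At each place $\bar v$ of $\Kbar$ above a good prime $v$, the representation $\rho$ specializes to a local system on $X_{\overline{k(v)}}$. We call $\rho$ \emph{arithmetic at $v$} if, for some $\bar v\mid v$, this specialization descends to a finite extension of $k(v)$. Here and below, coefficients may be enlarged when we descend.

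\begin{thm}\label{thm:local-global}\hfill
\begin{enumerate}
\item The set of good primes of $K$ at which $\rho$ is arithmetic has a density $d_K(\rho)$. If this set is nonempty, then $d_K(\rho)>0$.
\item The local system $\rho$ descends to a number field if and only if $d_{K'}(\rho)=1$ for every finite extension $K'$ of $K$.
\item For every $\ell$ there exist $t\in\Q$ and an absolutely irreducible $\Q_\ell$-local system $\rho$ of rank two on $\PP^1_{\overline{\Q}}\setminus\{0,1,\infty,t\}$ which has $d_\Q(\rho)>0$ and does not descend to a number field.
\end{enumerate}
\end{thm}

Several ingredients come from earlier work. Frobenius actions on deformation spaces were studied by de Jong \cite{dJ}, Deligne \cite{De15} and Litt \cite{Litt}, and Proposition~\ref{prop:weights} is a version of the weight arguments in the last two papers. Pappas \cite{Pap} showed that Galois automorphisms of these spaces generate analytic flows; see also \cite{Poo}. Companions were lifted to characteristic zero by specialization, one prime at a time, by Esnault and Groechenig \cite{EG}.

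Section~\ref{sec:fixed} treats fixed points of profinite groups on analytic sets and contains no arithmetic. Section~\ref{sec:gluing} applies this to local systems and proves Theorem~\ref{thm:gluing}. The remaining statements are proved in Section~\ref{sec:main}.

\textbf{Notation.}
Density means natural density. Frobenius elements are geometric. A profinite group carries its Haar probability measure $\mu$. For a finite extension $M$ of $\Q_\ell$ we write $\calO$, $\varpi$ and $k$ for its ring of integers, a uniformizer and its residue field. Manifolds are $\Q_\ell$-analytic. Base points are suppressed.

\section{Fixed points of profinite groups on $\ell$-adic analytic sets}\label{sec:fixed}

\begin{defn}
An \emph{analytic set} is a finite disjoint union $Y$ of subsets of spaces $\Z_\ell^n$, each cut out by elements of the Tate algebra $\Q_\ell\langle y_1,\ldots,y_n\rangle$. Let $\calA(Y)$ be the algebra of functions $Y\to\Q_\ell$ given on each piece by an element of the Tate algebra. This is a reduced affinoid algebra, and we give it the quotient norm. A continuous action of a profinite group $G$ on $Y$ is \emph{analytic} if $G$ preserves $\calA(Y)$ and the map $G\to\End(\calA(Y))$ is continuous for the operator norm.
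\end{defn}

The group $G$ need not be an $\ell$-adic Lie group. In what follows we may replace $G$ by its image in $\Aut(Y)$, which is second countable.

Choose an open normal subgroup $P\subset G$ such that $\lVert h-1\rVert\leq\ell^{-2}$ for all $h\in P$. Then $P$ is pro-$\ell$, and $h^t=\exp(t\log h)$ on $\calA(Y)$ for $h\in P$ and $t\in\Z_\ell$. So the coordinates of $h^ty$ are power series in $t$ converging on $\Z_\ell$. A nonzero series of this kind has finitely many zeros. Therefore
\begin{equation}\label{eq:periodic}
\text{every periodic point of an element of $P$ is a fixed point.}
\end{equation}
Put $\xi_h(y)=\frac{d}{dt}\big|_{t=0}h^ty$, and let $\fkg(y)$ be the $\Q_\ell$-span of the vectors $\xi_h(y)$ for $h\in P$. The coordinates of $\xi_h$ lie in $\calA(Y)$, and $g\in G$ carries $\xi_h$ to $\xi_{ghg^{-1}}$.

\begin{lem}\label{lem:strata}
Let $G$ act analytically on $Y$.
\begin{enumerate}
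\item $Y$ is a finite union of $G$-stable locally closed submanifolds $W$, on each of which $\dim\fkg(y)$ is constant.
\item Each point $y_0$ of such a $W$ has arbitrarily small compact open neighborhoods $W_0\subset W$, with common coordinates $(x,s)$, such that $\fkg(y)$ is the tangent space to $s=\mathrm{const}$. Every sufficiently small open subgroup $P_0\subset P$ preserves $W_0$ and the function $s$.
\item Each $G$-orbit is a compact submanifold.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subset Y$ be a nonempty $G$-stable subset cut out by an ideal of $\calA(Y)$. Then $C$ is Zariski dense in the spectrum of the reduced affinoid algebra $\calA(C)$, so it meets the smooth locus. Let $W$ be the set of smooth points of $C$ at which $\dim\fkg(y)$ is largest. It is a nonempty $G$-stable manifold, and $C\setminus W$ is again cut out by an ideal. Noetherian induction gives (i).

For (ii), choose $u_1,\ldots,u_e\in P$ such that the vectors $\xi_{u_i}(y_0)$ form a basis of $\fkg(y_0)$, and put
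\begin{equation}\label{eq:u}
u(x)=u_1^{x_1}\cdots u_e^{x_e}\qquad(x\in\Z_\ell^e).
\end{equation}
Let $s$ run through a submanifold of $W$ which passes through $y_0$ with tangent space complementary to $\fkg(y_0)$. Then $(x,s)\mapsto u(x)s$ is a chart near $y_0$. Its derivative in $x_i$ is a value of $\xi_h$ for a conjugate $h$ of $u_i$. So the tangent space to $s=\mathrm{const}$ lies in $\fkg(y)$, and the dimensions agree. Take for $W_0$ a small box in this chart. If $h$ lies in a small enough open subgroup $P_0$, then $h$ preserves $W_0$, and for $y\in W_0$ the function $t\mapsto s(h^ty)$ is a power series converging on $\Z_\ell$. Its derivative vanishes, so it is constant.

The orbit $P_0y_0$ thus lies in $s=s(y_0)$, and it contains $u(x)y_0$ for small $x$. Since $Gy_0$ is a finite disjoint union of closed $P_0$-orbits, it coincides with $s=s(y_0)$ near $y_0$. This gives (iii).
\end{proof}

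We use two standard facts. First, a zero at which an analytic map is submersive persists under small perturbations of the defining power series. This is the inverse function theorem, and it applies to perturbations of $g\in G$ because the action is continuous in the operator norm. Second, an analytic map from a second countable manifold to $\Q_\ell^e$ which is nowhere submersive has image of measure zero. This case of Sard's theorem follows by cutting the source into countably many submanifolds on which the map has constant rank.

A closed nowhere dense subset of $G$ can have positive measure. The next proposition rules this out for the sets that concern us.

\begin{prop}\label{prop:sard}
Let $G$ act analytically on $Y$. Let $Y'\subset Y$ be open and $G$-stable, and let $U\subset G$ be open. If the elements without a fixed point in $Y'$ are dense in $U$, then they have full measure in $U$.
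\end{prop}

\begin{proof}
Let $W$ be the intersection of $Y'$ with one of the manifolds in Lemma~\ref{lem:strata}~(i). Take $g_0\in U$ and $y_0\in W$ with $g_0y_0=y_0$. By second countability, it is enough to find neighborhoods $U_0$ of $g_0$ and $W_0\subset W$ of $y_0$ such that
\[
A=\{g\in U_0: g\text{ has a fixed point in }W_0\}
\]
has measure zero.

We use the coordinates of Lemma~\ref{lem:strata}~(ii). The element $g_0$ preserves the distribution $\fkg$. So on a small box $W_0$ we have $s\circ g_0=\beta\circ s$ for an analytic map $\beta$. Choose $P_0$ as in the lemma, small enough that $U_0=g_0P_0$ lies in $U$. On $W_0$, each $g\in U_0$ has the form
\[
g(x,s)=\bigl(x+\Phi_g(x,s),\,\beta(s)\bigr),
\]
with $\beta$ independent of $g$. The set $\{s:\beta(s)=s\}$ is a countable union of submanifolds $\Lambda_j$. Put $W_j'=\{(x,s)\in W_0:s\in\Lambda_j\}$. Then $g\in A$ if and only if $\Phi_g\colon W_j'\to\Q_\ell^e$ has a zero for some $j$.

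The map $\Phi_g|_{W_j'}$ is submersive at none of its zeros. Otherwise every element near $g$ would have a fixed point in $Y'$, contrary to the hypothesis.

Let $u$ be as in \eqref{eq:u}. If $W_0$ was chosen small enough, there is a ball $B\subset\Z_\ell^e$ around $0$ such that $u(B)\subset P_0$ and such that, for $y\in W_0$ and $t\in B$, the derivative of $t\mapsto u(t)y$ is an isomorphism onto $\fkg(u(t)y)$. Fix $g\in U_0$. The map
\[
B\times W_j'\longrightarrow\Q_\ell^e,\qquad(t,y)\longmapsto\Phi_{gu(t)}(y),
\]
has invertible derivative in $t$, so its zero locus is a manifold. The projection of this manifold to $B$ is submersive at $(t,y)$ exactly when $\Phi_{gu(t)}|_{W_j'}$ is submersive at $y$, which never happens. By Sard's theorem, $\{t\in B:gu(t)\in A\}$ has measure zero.

This holds for each $g\in U_0$, and $A$ is closed. Fubini's theorem gives $\int_B\mu(Au(t)^{-1})\,dt=0$. Since $\mu$ is right invariant, $\mu(A)=0$.
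\end{proof}

We now specialize. Let $R$ be a finite product of complete noetherian local $\calO$-algebras with residue field $k$, and let $\fkm$ be its Jacobson radical. Let $G$ act on $R$ by $\calO$-algebra automorphisms, continuously on each $R/\fkm^j$. Put
\[
Z=\Hom_\calO(R,\calO),\qquad TZ=\Hom_\calO\bigl(R,\calO[\epsilon]/(\epsilon^2)\bigr).
\]

Both are analytic sets with an analytic action of $G$. Indeed, let $D$ be $\calO$ or $\calO[\epsilon]/(\epsilon^2)$, with maximal ideal $\fkm_D$. Write a local factor of $R$ as $\calO[[x_1,\ldots,x_n]]/(f_1,\ldots,f_b)$. Its $D$-valued points are the common zeros of the $f_i$ in the finite free $\Z_\ell$-module $\fkm_D^{\oplus n}$. An element of $(\varpi,x_1,\ldots,x_n)^j$ defines on this module a restricted power series with coefficients in $\fkm_D^j$. So each $g\in G$ is given by restricted power series. If $g$ is trivial on $R/\fkm^j$, then $\lVert g-1\rVert$ is bounded by a constant which tends to $0$ as $j\to\infty$.

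For $z\in Z$ let $T_z$ be the space of $\calO$-linear derivations $R\to M$ at $z$. The fiber of $TZ$ over $z$ is a lattice in $T_z$.

\begin{defn}
An element $g\in G$ is \emph{regular} if $1$ is not an eigenvalue of $g$ on $T_z$ for any fixed point $z\in Z$ of $g$.
\end{defn}

\begin{prop}\label{prop:orbit}
A regular element $g_0$ has finitely many fixed points $z_1,\ldots,z_m$ in $Z$. Every $g$ in some neighborhood of $g_0$ is regular and has exactly $m$ fixed points, which can be numbered so that the $i$-th lies in the orbit $Gz_i$.
\end{prop}

\begin{proof}
Let $z$ be a fixed point of $g_0$. Present the local factor of $R$ at $z$ as above, with $z$ at the origin. An element $g$ near $g_0$ acts through an $n$-tuple $\varphi_g$ of elements of $\calO[[x]]$. Given $j$, we can take $\varphi_g\equiv\varphi_{g_0}$ modulo $(\varpi,x)^j$ once $g$ is close enough to $g_0$. Put
\[
\Psi_g(x)=\bigl(\varphi_g(x)-x,\,f_1(x),\ldots,f_b(x)\bigr).
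\]
The zeros of $\Psi_g$ in $(\varpi\calO)^{\oplus n}$ are the fixed points of $g$ on this factor. At such a zero $y$, the kernel of $d\Psi_g$ is the fixed space of $g$ in $T_y$.

Thus $d\Psi_{g_0}(0)$ is injective, say $\lvert d\Psi_{g_0}(0)a\rvert\geq c\lvert a\rvert$ with $c>0$. On a small ball $B$ around $z$, and for $g$ near $g_0$, the map $\Psi_g-d\Psi_{g_0}(0)$ has Lipschitz constant less than $c$. Hence $\Psi_g$ and its differential are injective on $B$. So $g$ has at most one fixed point in $B$, and $1$ is not an eigenvalue there. Taking $g=g_0$ and using the compactness of $Z$, we see that $g_0$ has finitely many fixed points.

By Lemma~\ref{lem:strata}~(iii), $Gz$ is a manifold. It is preserved by every $g\in G$, and its tangent space at $z$ is a $\Q_\ell$-subspace of $T_z$, on which $g_0-1$ is invertible. Apply the inverse function theorem on this manifold. It shows that every $g$ near $g_0$ has a fixed point in $Gz\cap B$.

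Finally, $g_0$ has no fixed point on the compact complement of the finitely many balls $B$. The same holds for $g$ near $g_0$.
\end{proof}

\begin{thm}\label{thm:abstract}
Suppose that the elements of $G$ all of whose positive powers are regular form a dense subset.
\begin{enumerate}
\item For each $m\geq1$, the set of $g$ such that $g^m$ is regular is open and has measure one.
\item For each $\varepsilon>0$ there are an open and closed conjugation-invariant set $U\subset G$ with $\mu(U)>1-\varepsilon$, and a finite union $\Omega$ of $G$-orbits in $Z$, such that all fixed points of all elements of $U$ lie in $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Openness in (i) follows from Proposition~\ref{prop:orbit}. Let $Y'\subset TZ$ be the set of nonzero tangent vectors. An element is regular exactly when it has no fixed point in $Y'$. Let $G\times\Z/m$ act on $(TZ)^m$, where $G$ acts diagonally and a generator $\sigma$ of $\Z/m$ shifts the factors cyclically. Then $(g,\sigma)$ has a fixed point in $(Y')^m$ if and only if $g^m$ has one in $Y'$. Proposition~\ref{prop:sard}, applied to the open set $G\times\{\sigma\}$, gives (i).

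By (i) there is a compact set of regular elements of measure greater than $1-\varepsilon$. Cover it by finitely many cosets of open normal subgroups, each contained in a neighborhood given by Proposition~\ref{prop:orbit}. Let $U$ be the union of these cosets and their conjugates. This proves (ii).
\end{proof}

The last result of this section is needed only for Theorem~\ref{thm:local-global}~(ii). Let $P$ be the subgroup chosen above for $Y=Z$.

\begin{prop}\label{prop:derangement}
If a $P$-orbit $\Omega\subset Z$ has more than one point, then some element of $P$ has no periodic point in $\Omega$.
\end{prop}

\begin{proof}
Replace $R$ by its image in $\calA(Z)\otimes M$, which is compact. For $h\in P$ define a continuous function $\theta_h$ on $R\times\Omega$ by $\theta_h(a,z)=((\log h)a)(z)$. The $\Q_\ell$-span $V$ of these functions is nonzero. It is stable under $P$, which acts continuously and isometrically for the supremum norm.

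Let $c$ be the norm of a nonzero element of $V$. Then $V_{\leq c}/V_{<c}$ is a nonzero $\mathbb{F}_\ell$-vector space on which the pro-$\ell$ group $P$ acts with open stabilizers. So it has a nonzero invariant vector, represented by some $\theta=\sum_ic_i\theta_{h_i}$. As $P$ is transitive on $\Omega$, we have $\max_a\lvert\theta(a,z)\rvert=c$ for \emph{every} $z\in\Omega$.

For large $n$ put $g=\prod_ih_i^{\ell^nc_i}\in P$. Uniformly in $a$ and $z$,
\[
(ga-a)(z)=\ell^n\theta(a,z)+O(\ell^{2n}).
\]
So $g$ has no fixed point in $\Omega$ when $n$ is large. By \eqref{eq:periodic} it has no periodic point there.
\end{proof}

\section{Proof of Theorem~\ref{thm:gluing}}\label{sec:gluing}

Fix $M$ and $r$. Let $\mathbb{L}$ be the set of primes dividing $\ell\cdot\#\GL_r(k)$, so that every compact subgroup of $\GL_r(M)$ is pro-$\mathbb{L}$. By resolution of singularities and spreading out, we can choose a nonempty open subscheme $S\subset\Spec\calO_K$ such that
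\begin{itemize}
\item the primes in $\mathbb{L}$ are invertible on $S$,
\item $X_S$ is the complement of a relative normal crossings divisor in a smooth proper $S$-scheme with geometrically connected fibers, and
\item $X_S$ has a section over a connected finite \'etale cover of $S$.
\end{itemize}
The closed points of $S$ are called \emph{good} primes. Any $S$ with these properties will do.

Put $G=\pi_1(S)$. Let $\Delta$ be the maximal pro-$\mathbb{L}$ quotient of the kernel of $\pi_1(X_S)\to G$. The corresponding quotient $\Pi$ of $\pi_1(X_S)$ fits into an exact sequence
\[
1\longrightarrow\Delta\longrightarrow\Pi\longrightarrow G\longrightarrow1.
\]
For every geometric point $\bar s$ of $S$, the maximal pro-$\mathbb{L}$ quotient of $\pi_1(X_{\bar s})$ maps isomorphically onto $\Delta$ \cite[XIII, 4.3 and 4.4]{SGA1}. That reference assumes a section, but the kernel of $\pi_1(X_S)\to G$ does not change under a connected finite \'etale base change. In particular $\Delta$ is topologically finitely generated.

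Thus a place $\bar v$ of $\Kbar$ above a good prime $v$ identifies representations of $\Delta$ with local systems on $X_{\overline{k(v)}}$ having pro-$\mathbb{L}$ monodromy. This is the specialization mentioned in the introduction. The action of Frobenius on such local systems corresponds to the outer action of $\Frob_{\bar v}\in G$ on $\Delta$.

There are finitely many continuous $r$-dimensional determinants of $\Delta$ with values in $k$, in the sense of Chenevier. Each has a noetherian universal deformation ring over $\calO$ \cite[Propositions 3.3 and 3.7]{Che}. Let $R$ be the product of these rings. Then $Z=\Hom_\calO(R,\calO)$ is the set of isomorphism classes of continuous semisimple representations $\Delta\to\GL_r(\Mbar)$ with characteristic polynomials over $\calO$. Inner automorphisms act trivially on determinants, so $G$ acts on $R$. The universal determinant over $R/\fkm^j$ factors through a finite characteristic quotient of $\Delta$, so the action on $R/\fkm^j$ is continuous. We are therefore in the situation of Section~\ref{sec:fixed}.

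We recall what we need over finite fields. Let $X_0$ be a smooth geometrically connected variety over a finite field of characteristic $p\neq\ell$.
\begin{itemize}
\item[(A)] An irreducible geometric $\Mbar$-local system on $X_0$ which is fixed by Frobenius extends to a lisse sheaf on $X_0$ with determinant of finite order \cite[1.3.4 and 1.3.14]{De80}.
\item[(B)] Such an extension is pure of weight $0$, and its Frobenius eigenvalues are algebraic numbers which are units at all finite places not above $p$ (\cite[VII.6 and VII.7]{Laf}, completed in \cite{De12}).
\item[(C)] The geometric $H^1$ of a lisse sheaf of weight $0$ on $X_0$ has weights at least $1$ \cite[3.3.5]{De80}.
\end{itemize}

\begin{prop}\label{prop:weights}
If $\bar v$ lies above a good prime, then every positive power of $\Frob_{\bar v}$ is regular.
\end{prop}

\begin{proof}
Let $F$ be such a power, and suppose that $F$ fixes $\rho\in Z$ and a vector in $T_\rho$. After scaling, this vector is a continuous $F$-invariant pseudocharacter
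\[
\tau=\tr\rho+\epsilon\tau'\colon\Delta\longrightarrow\calO[\epsilon]/(\epsilon^2).
\]
We must show that $\tau'=0$. We may extend the coefficients, keeping $\Delta$ fixed, and we may replace $F$ by a power. So we can assume that the distinct irreducible constituents $V_i$ of $\rho$ are defined over $M$, are absolutely irreducible, and are fixed by $F$. We can also assume that $F$ lifts to the Frobenius element $\gamma$ of a point of the fiber. By (A) and (B), after a further extension of $M$, each $V_i$ extends to a sheaf of weight $0$.

Let $A=\calO[[\Delta]][1/\ell]$, and let $J$ be the kernel of the surjection $A\to\prod_i\End(V_i)$. Extend $\tau$ to $A$ by continuity and linearity.

We first show that $\tau'(J^n)=0$ for large $n$. Let $B$ be the quotient of $A[\epsilon]/(\epsilon^2)$ by the kernel of the pairing $(a,a')\mapsto\tau(aa')$. Each element of $B$ satisfies its characteristic polynomial with respect to $\tau$ \cite[\S1.2]{BC}. For $a\in J$ this polynomial is $t^r$ modulo $\epsilon$, so $a^{2r}=0$ in $B$. By the Nagata--Higman theorem \cite{Hig}, a nil algebra of bounded index in characteristic zero is nilpotent. So the image of $J$ in $B$ is nilpotent, as required.

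Next let $Q$ be the space of linear forms on $J/J^2$ that are continuous on $J\cap\calO[[\Delta]]$. The algebra $A/J$ is separable. Hence restriction to $J$ identifies continuous derivations $A\to\Hom(V_i,V_j)$, modulo inner derivations, with continuous bimodule maps $J/J^2\to\Hom(V_i,V_j)$. This gives a $\gamma$-equivariant isomorphism
\[
Q\cong\bigoplus_{i,j}H^1\bigl(\Delta,\Hom(V_i,V_j)\bigr)\otimes\Hom(V_i,V_j)^\vee.
\]
By inflation, each $H^1$ here embeds in the cohomology of $X_{\overline{k(v)}}$. By (C), $Q$ is finite-dimensional with weights at least $1$.

Suppose that $\tau'(J)\neq0$, and take the largest $n\geq1$ with $\tau'(J^n)\neq0$. The multilinear form $(a_1,\ldots,a_n)\mapsto\tau'(a_1\cdots a_n)$ is then a nonzero $\gamma$-invariant element of $Q^{\otimes n}$. This is impossible, as $Q^{\otimes n}$ has positive weights.

So $\tau$ factors through $\prod_i\End(V_i)$, and $\tau=\sum_ic_i\tr_{V_i}$ with $c_i\in M[\epsilon]/(\epsilon^2)$. Each $c_i$ is the value of $\tau$ on an idempotent, so the pseudocharacter identity gives $c_i(c_i-1)\cdots(c_i-r)=0$. Thus $c_i$ is an integer, and $\tau'=0$.
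\end{proof}

Frobenius elements are dense in $G$ by Chebotarev's theorem. So the hypothesis of Theorem~\ref{thm:abstract} holds. It remains to turn orbits into sheaves.

\begin{lem}\label{lem:descent}
Let $\rho\colon\Delta\to\GL_r(M)$ be continuous and absolutely irreducible, and let $\delta\colon\Pi\to M^\times$ be a continuous character extending $\det\rho$. Let $H\subset G$ be the stabilizer of $\rho\in Z$, and let $L$ be its fixed field. Then there is a lisse $\Mbar$-sheaf $\calF$ over $L$ whose restriction to the geometric fibers is $\rho$, and such that $\det\calF\otimes\delta^{-1}$ has finite order.
\end{lem}

\begin{proof}
Let $\Pi_H$ be the preimage of $H$ in $\Pi$. By Schur's lemma, conjugation on $\rho(\Delta)$ defines a continuous homomorphism $\bar\rho\colon\Pi_H\to\PGL_r(M)$. Let $\widetilde\Pi$ be the group of pairs $(\gamma,a)\in\Pi_H\times\GL_r(\Mbar)$ such that $a$ lifts $\bar\rho(\gamma)$ and $\det a=\delta(\gamma)$. The entries of these matrices lie in the finite extension of $M$ generated by the $r$-th roots of all its elements. So $\widetilde\Pi$ is a profinite central extension of $\Pi_H$ by $\mu_r$. The graph of $\rho$ is a closed normal subgroup of $\widetilde\Pi$, and the quotient $\widetilde H$ is a central extension of $H$ by $\mu_r$.

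Tate's theorem states that $H^2(\Gal(\Kbar/K'),\Q/\Z)=0$ for each number field $K'$ \cite[\S6]{Se77}. By passage to the limit it holds for $L$. Hence the inclusion $\mu_r\subset\Mbar^\times$ extends to a continuous character $\eta$ of finite order of $\widetilde H\times_H\Gal(\Kbar/L)$. For some $N$, it factors through $\widetilde H\times_HH_N$, where $H_N=\pi_1(\Spec\calO_L[N^{-1}])$. The representation $\eta^{-1}a$ of $\widetilde\Pi\times_HH_N$ is trivial on $\mu_r$, so it descends to $\Pi_H\times_HH_N$. Its pullback to $\pi_1(X\otimes\calO_L[N^{-1}])$ is the required sheaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Shrink $S$ so that $\delta$ is defined on $X_S$. Its image is pro-$\mathbb{L}$, so it is a character of $\Pi$. Apply Theorem~\ref{thm:abstract}~(ii) with $\varepsilon/2$ to get $U$ and $\Omega$. Consider the orbits in $\Omega$ that consist of absolutely irreducible representations into $\GL_r(M)$ with determinant $\delta|_\Delta$. Choose a point $\rho_j$ in each, and let $H_j$, $L_j$ and $\calF_j$ be given by Lemma~\ref{lem:descent}. Choose $m\geq1$ such that $(\det\calF_j)^m=\delta^m$ for all $j$. Discard the finitely many primes above which some $\calF_j$ is not defined.

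Let $v$ be a good prime whose Frobenius class lies in $U$, and let $\calG$ be a sheaf on $X_v$ as in the statement. For a place $\bar v\mid v$, the geometric restriction of $\calG$ is a point of $Z$ fixed by $\Frob_{\bar v}$. So it lies in $G\rho_j$ for some $j$. After replacing $\bar v$ by a conjugate, it equals $\rho_j$. Then $\Frob_{\bar v}\in H_j$, so the prime $w$ of $L_j$ below $\bar v$ has degree one.

The sheaves $\calG$ and $\calF_j|_{X_w}$ have the same irreducible geometric restriction. They therefore differ by a character of $\Gal(\overline{k(v)}/k(v))$. Comparing determinants, we see that its value $\zeta$ at Frobenius satisfies $\zeta^n=1$, where $n=rm$.

To remove $\zeta$, choose an abelian extension $K'/K$ with group $(\Z/n)^b$. The primes whose Frobenius has exact order $n$ in this group have density $\prod_{p\mid n}(1-p^{-b})$, which exceeds $1-\varepsilon/2$ for large $b$. For such a prime $v$, some character $\chi$ of $\Gal(K'/K)$ has $\chi(\Frob_v)=\zeta$, and then $\calG\cong(\calF_j\otimes\chi)|_{X_w}$.

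The finitely many sheaves $\calF_j\otimes\chi$ thus have the required property on the set $\Sigma$ of remaining primes that satisfy both Frobenius conditions. By Chebotarev's theorem, $\Sigma$ has density greater than $1-\varepsilon$.
\end{proof}

\begin{rem}\label{rem:fields}
The fields $L_j$ are unramified over $S$. The Galois group of the normal closure of $L_j$ is a quotient of the image of $G$ in $\Aut(Z)$, so it has an open pro-$\ell$ subgroup. The geometric monodromy group of each sheaf $\calG$ in the proof is conjugate to one of the finitely many groups $\rho_j(\Delta)$.
\end{rem}

\section{Proofs of the main theorems}\label{sec:main}

We use Drinfeld's theorem in the following form \cite[Theorem 1.1 and Lemma 2.7]{Dr}. Consider a lisse $E_\lambda$-sheaf of rank $r$ on a smooth variety over a finite field of characteristic different from $\ell$ and $\ell'$. Suppose that its Frobenius polynomials lie in $E[t]$ and that their roots are $\lambda'$-adic units. Then it has a semisimple $\lambda'$-adic companion, which can be defined over any extension of $E_{\lambda'}$ of degree $r!$.

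\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be the rank of $\calE$. First apply the construction of Section~\ref{sec:gluing} with $M=E_\lambda$. The sheaf $\calE$ is then a representation of $\Pi$ which is absolutely irreducible on $\Delta$. So it is absolutely irreducible on $X_{\overline{k(v)}}$ for each good $v$.

We begin with the determinant. By (A), $\det\calE$ has finite order on $\Delta$. The unit group of $E_\lambda$ is the product of a finite group and a torsion-free group. Hence $\det\calE=\eta\psi$, where $\eta$ has finite order and $\psi$ is a character of $G$. By condition (ii), $\psi$ is de Rham at the primes above $\ell$, so it comes from an algebraic Hecke character \cite[Chapter III]{Se68}. Both $\eta$ and $\psi$ therefore have companions. So $\det\calE$ has a companion $\delta$ on $X_S[\ell'^{-1}]$, with coefficients in a finite extension $M'$ of $E_{\lambda'}$. We enlarge $M'$ so that it contains an extension of $E_{\lambda'}$ of degree $r!$.

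Let $v\nmid\ell'$ be a good prime. By (A) and (B), the ratios of the eigenvalues of $\Frob_x$ on $\calE$ are $\lambda'$-adic units for each closed point $x\in X_v$. The product of the eigenvalues is a value of $\delta$, hence a unit. So the eigenvalues are units, and Drinfeld's theorem gives a semisimple lisse $M'$-sheaf $\calG_v$ on $X_v$ compatible with $\calE|_{X_v}$. Its determinant is $\delta|_{X_v}$.

The sheaves $\calG_v\otimes\calG_v^\vee$ and $(\calE\otimes\calE^\vee)|_{X_v}$ are pure of weight $0$ and have the same $L$-function. By Deligne's bounds on weights \cite[3.3.4]{De80}, this function determines the dimension of the top cohomology with compact support. So the geometric endomorphisms of $\calG_v$ are scalars. Since $\calG_v$ is geometrically semisimple, it is absolutely irreducible on $X_{\overline{k(v)}}$.

Now apply Theorem~\ref{thm:gluing}, for the prime $\ell'$ and the data $M'$, $\delta$, $r$ and $\varepsilon$, to the sheaves $\calG_v$. The assertions about the fields $L_i$ are in Remark~\ref{rem:fields}.
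\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), take $\varepsilon=1/2$. The set $\Sigma$ is covered by finitely many subsets, one for each $\calE_i$, and one of them has positive upper density. Part (ii) follows from Remark~\ref{rem:fields}, since the irreducible companion $\calG_v$ is unique up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global}]
Regard $\rho$ as a point of $Z$, and put $\Omega=G\rho$. Let $A\subset G$ be the set of elements with a periodic point in $\Omega$. By (A), $\rho$ is arithmetic at $v$ exactly when the Frobenius class of $v$ lies in $A$. Let $m$ be the index of $P$ in the image of $G$. By \eqref{eq:periodic},
\[
A=\{g\in G:g^m\text{ has a fixed point in }\Omega\}.
\]
In particular $A$ is closed and invariant under conjugation.

By Proposition~\ref{prop:orbit}, the characteristic function of $A$ is constant near each $g$ for which $g^m$ is regular. By Theorem~\ref{thm:abstract}~(i), the boundary of $A$ has measure zero. Chebotarev's theorem then shows that $d_K(\rho)$ exists and equals $\mu(A)$. A Frobenius element in $A$ is an interior point by Proposition~\ref{prop:weights}, so its existence forces $\mu(A)>0$. This proves (i).

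If $\rho$ descends to a number field, then $\Omega$ is finite, so $\rho$ is arithmetic at every good prime of every $K'$. Conversely, suppose that all the densities equal one. Replace $K$ by the finite extension for which the image of $G$ is $P$. The closed set $A$ has measure one, so $A=G$. By Proposition~\ref{prop:derangement}, $\rho$ is fixed by $G$. By (A), $\det\rho$ has finite order, so it extends to a character of $\Pi$ after a further finite extension of $K$. Lemma~\ref{lem:descent}, with $L=K$, completes the proof of (ii).

For (iii), take $M=\Q_\ell$ and $r=2$, and let $N$ be the product of the primes in $\mathbb{L}$. Consider the family of curves $X_t=\PP^1\setminus\{0,1,\infty,t\}$ over $B=\PP^1_{\Z[1/N]}\setminus\{0,1,\infty\}$. The construction of Section~\ref{sec:gluing} applies over $B$ as well, and gives an action of $\pi_1(B)$ on $Z$. Let $\Gamma$ be its image.

Let $\rho_0\in Z$ be given by the first cohomology of the elliptic curves $y^2=x(x-1)(x-s^2)$, where $s\in X_{-1}$. It is fixed by the fundamental group of the section $t=-1$ of $B$. It is the pullback of the Legendre local system under an \'etale double cover, so its projectivization is the Fuchsian uniformization of $X_{-1}(\C)$. The group $\pi_1(B(\C))$ is the pure mapping class group of the four-punctured sphere. It is infinite, and it acts on Teichm\"uller space with finite stabilizers. Hence $\Gamma\rho_0$ is infinite.

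The group $\Gamma$ has an open pro-$\ell$ subgroup. This subgroup is topologically finitely generated, because $H^1(B',\Z/\ell)$ is finite for each finite \'etale cover $B'$ of $B$. So the Frattini subgroup of $\Gamma$ is open. Fix a prime $p\nmid N$. By Hilbert's irreducibility theorem with a congruence condition \cite[\S\S9.6 and 10.6]{Se97}, there is an integer $t\equiv-1\pmod p$ such that the map $\Gal(\overline{\Q}/\Q)\to\Gamma$ defined by $t$ is surjective.

We can take $p$ to be a good prime for $X_t$. The points $t$ and $-1$ of $B$ agree modulo $p$, so their Frobenius elements at $p$ are conjugate in $\Gamma$. Hence the Frobenius element for $X_t$ fixes some $\rho\in\Gamma\rho_0$. This $\rho$ is the composite of $\rho_0$ with an automorphism of $\Delta$, so it is absolutely irreducible and defined over $\Q_\ell$. It has $d_\Q(\rho)>0$ by (i). Its Galois orbit $\Gamma\rho_0$ is infinite, so it does not descend to a number field.
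\end{proof}

\begin{rem}\label{rem:sharp}
In the last example, Proposition~\ref{prop:orbit} shows that the Frobenius elements of a set of primes of positive density have a fixed point in $\Gamma\rho_0$. Let $M$ contain all quadratic extensions of $\Q_\ell$. Each of these fixed points extends to a lisse $M$-sheaf with trivial determinant on the corresponding closed fiber. So, for small $\varepsilon$, one of the sheaves $\calF_i$ in Theorem~\ref{thm:gluing} has geometric restriction in the infinite orbit $\Gamma\rho_0$, and the field $L_i$ has infinite degree. To obtain finite extensions in Theorem~\ref{thm:main}, one must therefore use more about each companion $\calG_v$ than its $\ell'$-adic coefficient field.
\end{rem}

\begin{thebibliography}{BLGGT}

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

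\bibitem[BC]{BC} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[Che]{Che} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, Vol.~1, Cambridge Univ. Press, 2014.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{A conjecture on arithmetic fundamental groups}, Israel J. Math. \textbf{121} (2001).

\bibitem[De80]{De80} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[De12]{De12} P.~Deligne, \emph{Finitude de l'extension de $\Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie}, Mosc. Math. J. \textbf{12} (2012).

\bibitem[De15]{De15} P.~Deligne, \emph{Comptage de faisceaux $\ell$-adiques}, Ast\'erisque \textbf{369} (2015).

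\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On a conjecture of Deligne}, Mosc. Math. J. \textbf{12} (2012).

\bibitem[EG]{EG} H.~Esnault and M.~Groechenig, \emph{Cohomologically rigid local systems and integrality}, Selecta Math. \textbf{24} (2018).

\bibitem[Hig]{Hig} G.~Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. \textbf{52} (1956).

\bibitem[KP]{KP} C.~Klevdal and S.~Patrikis, \emph{Compatibility of canonical $\ell$-adic local systems on adjoint Shimura varieties}, arXiv:2303.03863.

\bibitem[KYZ]{KYZ} R.~Krishnamoorthy, J.~Yang and K.~Zuo, \emph{Constructing abelian varieties from rank $2$ Galois representations}, Compos. Math. \textbf{160} (2024).

\bibitem[Laf]{Laf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[Litt]{Litt} D.~Litt, \emph{Arithmetic representations of fundamental groups, II: finiteness}, Duke Math. J. \textbf{170} (2021).

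\bibitem[Pap]{Pap} G.~Pappas, \emph{Volume and symplectic structure for $\ell$-adic local systems}, arXiv:2006.03668.

\bibitem[Poo]{Poo} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem[Se68]{Se68} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se77]{Se77} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic number fields, Academic Press, 1977.

\bibitem[Se97]{Se97} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Shi]{Shi} K.~Shimizu, \emph{Existence of compatible systems of lisse sheaves on arithmetic schemes}, Algebra Number Theory \textbf{11} (2017).

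\bibitem[ST]{ST} A.~Snowden and J.~Tsimerman, \emph{Constructing elliptic curves from Galois representations}, Compos. Math. \textbf{154} (2018).

\bibitem[Tho]{Tho} J.~A.~Thorne, \emph{Towards the Fontaine--Mazur conjecture for $\GL_2$}, arXiv:2608.07186.

\end{thebibliography}

\end{document}
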